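\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Syn}{\mathtt{Syn}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\eDF}{\varepsilon_{\rm DF}}
\newcommand{\rd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
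\theoremstyle{definition}
\newtheorem{game}[theorem]{Game}
\newtheorem{algo}{Algorithm}

\begin{document}

\title{Unclonable Encryption with Coherent States at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct efficient continuous-variable unclonable encryption schemes that need no squeezing. They encrypt a constant number of bits per mode and satisfy unclonable indistinguishability against unbounded adversaries, with exponentially small advantage.

With coherent states and homodyne detection we achieve every rate below $\frac12\log\frac{1+2/e}{1+\chi}$, where $\chi$ is the input-referred channel noise. This is within $0.11$ bit of the best rate possible with such hardware. With two coherent states and an on-off detector we obtain a positive rate over every pure-loss channel of transmittance $T>\frac12$, which is the optimal threshold. With joint measurements on a bounded number of modes we achieve every rate below $\log(2T)$, and we prove that no coherent-state scheme does better.

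The three constructions follow from one single-letter rate formula. Its proof rests on a sharp monogamy-of-entanglement theorem with leakage, which holds for every finite ensemble of signal states.
\end{abstract}

\section{Introduction}

A classical ciphertext can be copied, and every copy becomes readable once the key leaks. Quantum ciphertexts need not have this weakness. The aim of Unclonable Encryption (UE) is a ciphertext that cannot be divided between two parties in such a way that both learn about the message when they later obtain the key.

The name goes back to Gottesman \cite{Got}. Broadbent and Lord \cite{BL} formulated the two security notions now in use. \emph{Unclonability} says that the two parties cannot both recover a random message. \emph{Unclonable indistinguishability} says that they cannot both tell which of two chosen messages was encrypted. For qubits the second notion has recently been achieved without assumptions \cite{BC,BBC1,ARS,Rag}, also for long messages \cite{BBC2}. Coladangelo, Liu and Xie \cite{CLX} and Ananth \cite{Ana} proved a simultaneous Goldreich--Levin theorem, which derives it from hardness of guessing. Device-independent schemes appear in \cite{KT,AKT}.

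Continuous-variable (CV) systems are attractive because lasers and homodyne detectors are standard telecom equipment. Ray and \v{S}kori\'c \cite{RS1} proposed the first CV scheme and analysed it with the monogamy game of Culf, Vidick and Albert \cite{CVA}. Their analysis addresses only the first notion, and it requires about $15$\,dB of squeezing even on a noiseless channel. Its bound also cannot hold for all squeezing values (Appendix~\ref{app:earlier}), so we do not build on it. In a later paper \cite{RS2} they obtained unclonable indistinguishability by encrypting with the unitaries of an approximate CV 2-design, following the one-bit argument of \cite{BC}. To our knowledge it was open whether UE is possible with ordinary laser pulses, and at what loss and rate.

In this paper we give schemes that use only coherent states and satisfy both notions with exponentially small error. Let $T$ be the transmittance of the channel, $\xi$ its excess noise, and $\chi=\frac{1-T}{T}+\xi$. The rates below are in message bits per mode, for $\chi<1$.

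\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llcc}
\hline
States & Receiver & Achievable up to & Upper bound\\
\hline
coherent & homodyne & $\frac12\log\frac{1+2/e}{1+\chi}$ & $\frac12\log\frac{2}{1+\chi}$\\
squeezed to variance $s$ & homodyne & $\frac12\log\frac{s+2/e}{s+\chi}$ & $\frac12\log\frac{s+1}{s+\chi}$\\
two coherent states & on-off ($\xi=0$) & positive for all $T>\frac12$ & $\log(2T)$\\
coherent & joint ($\xi=0$) & $\log(2T)$ & $\log(2T)$\\
\hline
\end{tabular}
\end{center}

\noindent For $\chi\ge1$, and in particular for $T\le\frac12$, no scheme of any kind exists. The last row determines the capacity of the pure-loss channel for UE with coherent states.

The main difficulty is error correction. Coherent states overlap, so the legitimate receiver needs a syndrome of linear length, and both adversaries eventually see that syndrome. The usual treatment bounds a monogamy game without leakage \cite{TFKW,CVA} and pays a factor $2$ per leaked bit, which is wasteful. Sharp thresholds for the BB84 game with a tolerated fraction of errors were found recently \cite{BT,ES}. We need a sharp threshold for \emph{leakage}, and for ensembles that do not consist of orthonormal bases. Theorem~\ref{th:monogamy} shows that this threshold is a von Neumann entropy of a single signal. Entropic uncertainty relations can then be applied directly, and the resulting rate formula resembles the Devetak--Winter formula \cite{DW05} for key distribution.

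Section~\ref{sec:prelim} collects definitions and known inequalities. Section~\ref{sec:protocol} describes the protocol and proves correctness. Section~\ref{sec:proof} proves security and the rate formula, Theorem~\ref{th:main}. Section~\ref{sec:prac} derives the entries of the table, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$ and Hilbert spaces are separable. We write $H$, $I$ and $D$ for von Neumann entropy, mutual information and relative entropy, $h$ for differential entropy, and $h_2$ for binary entropy. We put $g(y)=(y+1)\log(y+1)-y\log y$. The symbol $\{G>\mu\}$ denotes a spectral projector of $G$, and $E_t(\rho\|\sigma)=\Tr(\rho-t\sigma)_+$. The number of modes $N$ is the security parameter. Strings of length $N$ are printed in bold.

\subsection{Continuous variables; Gaussian channels}

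We use shot-noise units, so that $[\hat q,\hat p]=2i$ and each quadrature of a coherent state has variance $1$. The two-mode squeezed vacuum (TMSV) of variance $V$ has thermal marginals of variance $V$. The covariance of its two $q$-quadratures is $\sqrt{V^2-1}$, and that of its two $p$-quadratures is $-\sqrt{V^2-1}$. A thermal state with mean photon number $y$ has entropy $g(y)$, the maximum at that photon number. See \cite{Weed} for background.

The channel with transmittance $T\in(0,1]$ and excess noise $\xi\ge0$ multiplies each quadrature by $\sqrt T$ and adds Gaussian noise of variance $T\chi$, where
\begin{equation}
\chi=\frac{1-T}{T}+\xi .
\end{equation}
Homodyne outcomes are divided by $\sqrt T$, so they carry added noise of variance $\chi$. The channel maps $\ket\alpha$ to a thermal state with $T\xi/2$ photons, displaced by $\sqrt T\alpha$. The case $\xi=0$ is called pure loss. As in \cite{RS1}, the channel affects only the legitimate receiver. The adversary takes the cipherstate directly from the sender.

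\subsection{Definitions and useful lemmas}

\begin{definition}
A \textbf{quantum encryption of classical messages (QECM)} consists of algorithms Key, Enc and Dec. Key outputs a classical key. Enc maps the key and a message $m\in\{0,1\}^n$ to a cipherstate, consisting of a classical header and $N$ modes. Dec receives the key, the header and the modes after the channel, and outputs a message. The failure probability $\eDF$ is the maximum, over keys and messages, of the probability that this output differs from $m$.
\end{definition}

\begin{definition}[Cloning games \cite{BL,AKLLZ}]
\label{def:games}
A challenger generates a key and hands an encryption of $m$ to Alice. She applies a quantum channel and passes its two outputs $B$ and $C$ to Bob and Charlie. These two then receive the key and answer without communicating. All three players are computationally unbounded.
\begin{itemize}
\item In the \textbf{search game}, $m$ is uniform, and the players win if Bob and Charlie both output $m$.
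\item In the \textbf{distinguishing game}, the players first choose $m_0,m_1$ and may keep a quantum side register. The challenger sets $m=m_b$ for a uniform bit $b$. The players win if Bob and Charlie both output $b$.
\end{itemize}
The suprema of the winning probabilities are denoted by $w_{\rm search}$ and $w_{\rm ind}$.
\end{definition}

\begin{definition}
\label{def:rate}
A rate $R>0$ is \textbf{achievable} if there are efficient QECM schemes with $n=\lfloor RN\rfloor$ and a constant $c>0$ such that, for all large $N$,
\[
\eDF\le2^{-cN},\qquad w_{\rm search}\le2^{-cN},\qquad w_{\rm ind}\le\tfrac12+2^{-cN}.
\]
Efficient means polynomial classical time, together with quantum operations that each act on a number of modes bounded independently of $N$.
\end{definition}

Such a scheme is both $0$-uncloneable secure and unclonable-indistinguishable in the terminology of \cite{BL}.

We use three published entropy inequalities, stated in the special case that we need. For a continuous random variable $U$ we put $h(U|B)=h(U)-I(U:B)$.

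\begin{lemma}
\label{lem:known}
Consider a joint state of one mode and two finite-dimensional systems $B,C$, whose marginal on the mode is thermal. Let $Q$, $P$ and $Z$ be the outcomes of measuring $\hat q$, of measuring $\hat p$, and of heterodyning the mode.
\begin{enumerate}
\item[(a)] {\rm(Frank and Lieb \cite{FL}, Furrer et al.\ \cite{Fur}.)} $h(Q|B)+h(P|C)\ge\log4\pi$.
\item[(b)] {\rm(De Palma \cite{DPepi}.)} If $W\sim\cN(0,v)$ is independent of $(Q,B)$, then
$2^{2h(Q+W|B)}\ge2^{2h(Q|B)}+2\pi e v$. The same holds for $P$.
\item[(c)] {\rm(De Palma \cite{DPwehrl}.)} With densities taken relative to $\rd^2z/\pi$, we have $h(Z|B)+h(Z|C)\ge2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Frenkel \cite{Fre}, in the form of \cite{HT}]
\label{lem:frenkel}
For states on a finite-dimensional space,
\[
D(\rho\|\sigma)=\log e\int_1^\infty\Big(\frac{E_t(\rho\|\sigma)}{t}+\frac{E_t(\sigma\|\rho)}{t^2}\Big)\rd t .
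\]
\end{lemma}

Part (a) of the next lemma is the simultaneous Goldreich--Levin theorem \cite{CLX,Ana}, with a constant weaker than that of \cite{CLX}. We need it for an arbitrary distribution of $x$ and for side information that depends on $x$, so Appendix~\ref{app:hash} proves both parts in this form.

\begin{lemma}
\label{lem:hash}
Let $x\in\FF_2^L$ have any distribution, and let Bob and Charlie share a finite-dimensional state $\sigma^x_{BC}$. Suppose that for all local measurements the probability that both output $x$ is at most $w$.
\begin{enumerate}
\item[(a)] Given the same independent uniform $r\in\FF_2^L$, both output $r\cdot x$ with probability at most $\frac12+w^{1/4}$.
\item[(b)] Given the same independent uniform $F\in\FF_2^{n\times L}$, both output $Fx$ with probability at most $4\cdot2^{-n}+6w^{1/5}$.
\end{enumerate}
\end{lemma}

\section{Protocol Description}
\label{sec:protocol}

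The modes carry a fresh random string $\bx$, and a hash of this string masks the message. We describe the protocol for a general ensemble and choose the optical states in Section~\ref{sec:prac}.

\begin{definition}
\label{def:source}
A \textbf{source} consists of two independent finite random variables, a label $\Theta$ and a symbol $X\in\cX$, and a single-mode state $\rho_{\theta x}$ for each pair of values. Its \textbf{broadcast information} is
\begin{equation}
I_*=\sup\ \tfrac12\big[I(X:B|\Theta)+I(X:C|\Theta)\big].
\end{equation}
The supremum is over all channels from the mode to two finite-dimensional systems $B,C$. The channel may not depend on $\theta$ or $x$. We put $H_*=H(X)-I_*$.

A \textbf{receiver} is an operation, depending on $\theta$, that is applied to the mode after the optical channel. Its output $Y$ may be classical or quantum. We require that the state of $Y$ given $(\theta,x)$ depends only on $x$.
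\end{definition}

We write strings $\bx\in\cX^N$ as binary vectors of length $L=N\lceil\log|\cX|\rceil$. The protocol uses a function $\Syn:\cX^N\to\{0,1\}^{\ell_0}$ and a matching decoder, both supplied by Theorem~\ref{th:correct}.

\begin{algo}[Key]\leavevmode
\begin{enumerate}
\item Draw independent labels $\bth=(\theta_1,\dots,\theta_N)$.
\item Draw a uniform matrix $F\in\FF_2^{n\times L}$ and a uniform pad $k\in\{0,1\}^{\ell_0+n}$.
\item Output $(\bth,F,k)$.
\end{enumerate}
\end{algo}

\begin{algo}[Enc]\leavevmode
\begin{enumerate}
\item Draw independent symbols $\bx=(x_1,\dots,x_N)$.
\item Compute the header $z=(\Syn(\bx),\,m\oplus F\bx)\oplus k$.
\item Output $z$ and $\rho_{\theta_1x_1}\otimes\dots\otimes\rho_{\theta_Nx_N}$. Erase $\bx$ and all randomness used in the preparation.
\end{enumerate}
\end{algo}

\begin{algo}[Dec]\leavevmode
\begin{enumerate}
\item Apply the receiver with label $\theta_i$ to mode $i$, obtaining $Y_i$.
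\item Read $\Syn(\bx)$ and $m\oplus F\bx$ from $z\oplus k$.
\item Decode an estimate $\hat\bx$ from $\Syn(\bx)$ and $Y_1,\dots,Y_N$. Output $(m\oplus F\bx)\oplus F\hat\bx$.
\end{enumerate}
\end{algo}

Without the key, the cipherstate is independent of the message.

\begin{theorem}
\label{th:correct}
For every $\delta>0$ and all large $N$ there are an efficient function $\Syn$ with $\ell_0\le N(H(X|Y)+\delta)$ and an efficient decoder such that $\eDF\le2^{-\Omega(N)}$. If $Y$ is classical, so is the decoder.
\end{theorem}

\begin{proof}
This is standard code concatenation. First reduce $Y$ to a finite-dimensional system, by binning or truncation, so that $H(X|Y)$ grows by at most $\delta/4$. For some $\epsilon>0$ there are binary linear codes of length $L$, with at most $\delta N/4$ parity checks, that correct $\epsilon L$ errors in polynomial time \cite{SS}.

Next apply the Slepian--Wolf theorem \cite{SW}, or its version with quantum side information \cite{DW03}. It gives a block length $N_0$, independent of $N$, and a function on $\cX^{N_0}$ with at most $N_0(H(X|Y)+\delta/2)$ output bits. From this output and the $N_0$ reduced systems, the block can be recovered with error probability at most $\epsilon/2$.

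Let $\Syn(\bx)$ consist of the outputs for all blocks, the fewer than $N_0$ leftover symbols, and the parity checks of $\bx$. The blocks fail independently. By Hoeffding's inequality, more than a fraction $\epsilon$ of them fail with probability at most $\exp(-\frac12\epsilon^2\lfloor N/N_0\rfloor)$. Otherwise the linear code corrects the remaining errors. The bound does not depend on the key or the message.
\end{proof}

Our rates do not count the header, which has $O(N)$ bits. If no classical line is available, it can be sent with an ordinary code in $\epsilon N$ further coherent pulses, for any $\epsilon>0$, at an energy per pulse independent of $N$. This does not affect security or the limiting rates, and the upper bounds of Section~\ref{sec:limits} allow a header of any length.

\section{Proving Unclonability}
\label{sec:proof}

\subsection{Game hopping}

Both cloning games will be reduced to the following game.

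\begin{game}[Monogamy game with $\ell$ bits of leakage]
\label{game:leak}\leavevmode
\begin{enumerate}
\item \textbf{Preparation.} The players choose any function $f(\bth,\bx)\in\{0,1\}^\ell$. The challenger draws $(\bth,\bx)$ from $N$ copies of the source and gives $\bigotimes_i\rho_{\theta_ix_i}$ to Alice.
\item \textbf{Splitting.} Alice applies a channel and passes the outputs $B,C$ to Bob and Charlie.
\item \textbf{Announcement.} The challenger reveals $\bth$ and $f(\bth,\bx)$.
\item \textbf{Winning condition.} Bob and Charlie both output $\bx$.
\end{enumerate}
The supremum of the winning probability is denoted by $w_{\rm leak}(N,\ell)$.
\end{game}

The proof has three steps. In an entanglement based picture we first derive an entropy inequality that holds for \emph{all} states (Lemma~\ref{lem:tangent}). We then bound $w_{\rm ind}$ and $w_{\rm search}$ in terms of $w_{\rm leak}$ (Lemma~\ref{lem:reduction}). Finally we show that a strategy that wins Game~\ref{game:leak} too often yields a state that violates the entropy inequality.

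Each game involves finitely many input states. Compressing $B$ and $C$ to large finite-dimensional subspaces therefore changes the winning probability arbitrarily little. We assume from now on that $B$ and $C$ are finite-dimensional and, by Naimark's theorem, that the final measurements are projective.

\subsection{Entanglement based version}

Let $\Omega$ be the set of pairs $\omega=(\theta,x)$, with probabilities $p(\omega)$. Let $\ket{\varphi_\omega}$ purify $\rho_\omega$, and put
\[
\ket\psi=\sum_{\omega\in\Omega}\sqrt{p(\omega)}\,\ket\omega\ket{\varphi_\omega}.
\]
The challenger sends the mode and keeps the rest, which we call $\Ch$. Let $\rho_\Ch$ be its state. Measuring the projectors $\Pi_\omega=\proj\omega\otimes1$ on $\Ch$ reproduces the source, and this measurement can be delayed until after Alice's channel. The state $\psi$ does not depend on the label, because the label is part of the measurement outcome. For $N$ copies we write $\Pi_{\bo}=\bigotimes_i\Pi_{\omega_i}$. In any state, entropies involving $\bX$ and $\bTh$ refer to the outcome of this measurement.

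\begin{lemma}
\label{lem:tangent}
For every $\delta>0$ there is a bounded self-adjoint operator $\Lambda$ on $\Ch$, with $\Tr\rho_\Ch\Lambda=0$, such that for all $N$ and all states $\sigma$ on $\Ch^NBC$,
\begin{equation}
\label{eq:tangent}
\tfrac12\big[H(\bX|\bTh B)_\sigma+H(\bX|\bTh C)_\sigma\big]\ \ge\ N(H_*-\delta)+\Tr\sigma\Lambda^{(N)} .
\end{equation}
Here $\Lambda^{(N)}=\sum_i\Lambda_i$, where $\Lambda_i$ is $\Lambda$ acting on the $i$-th copy of $\Ch$.
\end{lemma}

\begin{proof}
First let $N=1$. For a state $\sigma_\Ch$, let $\Phi(\sigma_\Ch)$ be the infimum of the left side of \eqref{eq:tangent} over its extensions to finite-dimensional $B,C$. Every extension of $\rho_\Ch$ is obtained from the purification $\psi$ by a channel on the mode. Hence $\Phi(\rho_\Ch)=H_*$.

The function $\Phi$ is convex, since two extensions can be mixed with a classical flag that is copied to $B$ and $C$. It is also continuous in trace norm. Indeed, if $\|\sigma_\Ch-\sigma'_\Ch\|_1\le\epsilon^2\le1$, then by Uhlmann's theorem each extension of one state is within trace distance $\epsilon$ of an extension of the other. The conditional entropies then differ by at most $2\epsilon\log|\cX|+g(\epsilon)$, whatever the dimensions of $B$ and $C$ \cite{Win}.

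By the Hahn--Banach theorem, a continuous convex function on a closed convex subset of a Banach space is the supremum of its continuous affine minorants. The dual of the trace class consists of the bounded operators. So there is a minorant $\sigma_\Ch\mapsto a+\Tr\sigma_\Ch\Lambda$ whose value at $\rho_\Ch$ is at least $H_*-\delta$. Moving a multiple of the identity from $\Lambda$ into $a$ gives $\Tr\rho_\Ch\Lambda=0$ and $a\ge H_*-\delta$.

For general $N$ let $J_i=(X_1,\dots,X_{i-1},(\Theta_j)_{j\ne i})$. By the chain rule,
\[
H(\bX|\bTh B)=\sum_iH(X_i|\Theta_iJ_iB),
\]
and likewise for $C$. Measuring all copies of $\Ch$ except the $i$-th, and giving a copy of $J_i$ to each party, produces an extension of $\sigma_{\Ch_i}$. Apply the case $N=1$ to this extension and sum over $i$.
\end{proof}

\subsection{Unclonable Encryption games}

\begin{lemma}
\label{lem:reduction}
Let $w=w_{\rm leak}(N,\ell_0+n)$. The protocol satisfies $w_{\rm ind}\le\frac12+w^{1/4}$ and $w_{\rm search}\le4\cdot2^{-n}+6w^{1/5}$.
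\end{lemma}

\begin{proof}
Because of the pad, the header $z$ is uniform and independent of $(\bth,F,\bx,m)$. Given $z$, knowing $k$ is the same as knowing $(\Syn(\bx),m\oplus F\bx)$. Thus $z$ is only shared randomness for the players, and we fix it. Alice now receives just the modes, and Bob and Charlie later receive $\bth$, $\Syn(\bx)$, $F$ and $m\oplus F\bx$.

In the search game, $m\oplus F\bx$ is uniform and independent of $(\bth,F,\bx)$. Given its value, guessing $m$ is the same as guessing $F\bx$. We apply Lemma~\ref{lem:hash}(b), where $\sigma^{\bx}$ consists of Alice's outputs and two copies of $(\bth,\Syn(\bx))$.

In the distinguishing game we fix $m_0,m_1$ and absorb the side register into Alice's channel. We may assume $m_0\ne m_1$. Apply to $m_b\oplus F\bx$ an invertible linear map that sends $m_0\oplus m_1$ to $(1,0,\dots,0)$. The transformed matrix is again uniform. Call its first row $r$ and the remaining rows $F'$. Up to known constants, Bob and Charlie receive
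\[
(\bth,\Syn(\bx),F',F'\bx),\qquad r,\qquad b\oplus r\cdot\bx .
\]
The last bit is uniform and independent of $(\bth,F',r,\bx)$. Given its value, guessing $b$ is the same as guessing $r\cdot\bx$. For each fixed $F'$, the first group is an announcement in Game~\ref{game:leak} with $\ell_0+n-1$ bits of leakage. We include two copies of it in $\sigma^{\bx}$ and apply Lemma~\ref{lem:hash}(a).
\end{proof}

\subsection{Monogamy of entanglement with leakage}

\begin{theorem}
\label{th:monogamy}
For every source and every $\delta>0$ there is a $c>0$ such that
\[
w_{\rm leak}(N,\ell)\le2^{-cN}\qquad\text{for all $N$ and all }\ell\le N(H_*-\delta).
\]
\end{theorem}

The idea is to condition on a win. In the conditioned state both entropies in \eqref{eq:tangent} are at most $\ell$. This is not yet a contradiction, because the conditioning disturbs $\Ch^N$ and the last term of \eqref{eq:tangent} is out of control. We regain control by applying the operator $2^{\gamma\Lambda}$, with $\gamma$ small, to each copy of $\Ch$. The next lemma shows that this costs little entropy.

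Conditioning on success is the change-of-measure method for classical strong converses \cite{TW}. The lemma plays the role of the blowing-up lemma \cite{AGK}, and affine minorants of entropies are familiar from entropy accumulation \cite{DFR}.

\begin{lemma}
\label{lem:tilt}
Let $P_{\bo}$, for $\bo=(\bth,\bx)\in\Omega^N$, be projectors on $B$ with $\sum_{\bx}P_{\bth\bx}\le2^\ell$ for every $\bth$. Let $\phi$ be a unit vector on $\Ch^N$, $B$ and further systems, with $P_{\bo}\Pi_{\bo}\phi=\Pi_{\bo}\phi$ for all $\bo$. Let $S$ be an invertible self-adjoint operator on $\Ch$ with $\|S-1\|\le\kappa$, where $\kappa>0$. Put $\zeta=S^{\otimes N}\phi$, $\nu=\|\zeta\|^2$ and $\sigma=\proj\zeta/\nu$. Then
\[
H(\bX|\bTh B)_\sigma\le\ell+N(|\Omega|+3)\log(1+\kappa)-\log\nu .
\]
\end{lemma}

\begin{proof}
Let $d$ be the Hamming distance on $\Omega^N$, and define
\[
G_{\bo}=\sum_{\bo'}\kappa^{d(\bo,\bo')}P_{\bo'},\qquad G=\sum_{\bo}\proj{\bo}\otimes G_{\bo}.
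\]
The sum $\sum_{\bx}\kappa^{d((\bth,\bx),(\bth',\bx'))}$ does not depend on $\bx'$. Its sum over $\bth'$ is $(1+(|\Omega|-1)\kappa)^N$. Therefore
\begin{equation}
\label{eq:G1}
\sum_{\bx}G_{\bth\bx}\le2^\ell(1+\kappa)^{N|\Omega|}.
\end{equation}

Put $v_{\bo\bo'}=\Pi_{\bo}S^{\otimes N}\Pi_{\bo'}\phi$, so that $\Pi_{\bo}\zeta=\sum_{\bo'}v_{\bo\bo'}$. Since $S$ does not act on $B$, we have $P_{\bo'}v_{\bo\bo'}=v_{\bo\bo'}$. In particular $\Pi_{\bo}\zeta$ lies in the support of $G_{\bo}$, on which we take inverses and logarithms. For every vector $u$, the Cauchy--Schwarz inequality gives
\[
|\langle u|\Pi_{\bo}\zeta\rangle|^2=\Big|\sum_{\bo'}\langle P_{\bo'}u|v_{\bo\bo'}\rangle\Big|^2
\le\bra uG_{\bo}\ket u\sum_{\bo'}\kappa^{-d(\bo,\bo')}\|v_{\bo\bo'}\|^2 .
\]
The choice $u=G_{\bo}^{-1}\Pi_{\bo}\zeta$ shows that
\[
\bra\zeta\Pi_{\bo}G_{\bo}^{-1}\ket\zeta\le\sum_{\bo'}\kappa^{-d(\bo,\bo')}\|v_{\bo\bo'}\|^2 .
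\]
Summed over $\bo$, the right side equals $\sum_{\bo'}\bra\phi\bigotimes_iO_{\omega'_i}\ket\phi$, where
\[
O_\omega=\Pi_\omega S\Pi_\omega S\Pi_\omega+\kappa^{-1}\Pi_\omega S(1-\Pi_\omega)S\Pi_\omega .
\]
The operator $(1-\Pi_\omega)S\Pi_\omega=(1-\Pi_\omega)(S-1)\Pi_\omega$ has norm at most $\kappa$. Hence
$0\le O_\omega\le((1+\kappa)^2+\kappa)\Pi_\omega\le(1+\kappa)^3\Pi_\omega$, and so
\begin{equation}
\label{eq:G2}
\Tr\sigma_{\bX\bTh B}\,G^{-1}\le(1+\kappa)^{3N}/\nu .
\end{equation}

Finally, data processing gives $D(\sigma_{\bX\bTh B}\|G)\ge D(\sigma_{\bTh B}\|\Tr_{\bX}G)$. Rearranging and using Jensen's inequality, we get
\[
H(\bX|\bTh B)_\sigma\le\log\|\Tr_{\bX}G\|+\Tr\sigma_{\bX\bTh B}\log G^{-1}
\le\log\|\Tr_{\bX}G\|+\log\Tr\sigma_{\bX\bTh B}\,G^{-1}.
\]
Insert \eqref{eq:G1} and \eqref{eq:G2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monogamy}]
Take $\Lambda$ from Lemma~\ref{lem:tangent} with $\delta/2$ in place of $\delta$. Put $M=\max(1,\|\Lambda\|)$ and
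\begin{equation}
\label{eq:gamma}
\gamma=\min\Big\{\frac12,\ \frac{\delta}{4(|\Omega|+3)M},\ \frac{\delta}{16M^2}\Big\}.
\end{equation}
These quantities do not depend on $N$.

Fix a strategy with winning probability $w>0$. Let $\Psi$ purify the state of $\Ch^NBC$ after Alice's channel. Its marginal on $\Ch^N$ is $\rho_\Ch^{\otimes N}$. Let $P^B_{\bth\bx}$ be Bob's projector for the answer $\bx$ on the announcement $(\bth,f(\bth,\bx))$. Grouping the strings $\bx$ by the value of $f$ shows that $\sum_{\bx}P^B_{\bth\bx}\le2^\ell$. Define $P^C_{\bth\bx}$ in the same way. The vector
\[
\phi=w^{-1/2}\sum_{\bo}\Pi_{\bo}P^B_{\bo}P^C_{\bo}\,\Psi
\]
has norm $1$ and satisfies $\langle\Psi|\phi\rangle=\sqrt w$.

Apply Lemma~\ref{lem:tilt} with $S=2^{\gamma\Lambda}$ and $\kappa=2^{\gamma M}-1$, once for Bob and once for Charlie. The state $\sigma$ is the same in both cases. Comparison with \eqref{eq:tangent} gives
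\[
N(H_*-\delta/2)+\Tr\sigma\Lambda^{(N)}\le\ell+N(|\Omega|+3)\gamma M-\log\nu .
\]
By the assumption on $\ell$ and by \eqref{eq:gamma},
\begin{equation}
\label{eq:combine}
\Tr\sigma\Lambda^{(N)}+\log\nu\le-N\delta/4 .
\end{equation}
The function $t\mapsto\log\bra\phi2^{t\Lambda^{(N)}}\ket\phi$ is convex and vanishes at $0$. At $t=2\gamma$ its value is $\log\nu$ and its derivative is $\Tr\sigma\Lambda^{(N)}$. Hence $\Tr\sigma\Lambda^{(N)}\ge\frac1{2\gamma}\log\nu$. With \eqref{eq:combine} and $\gamma\le\frac12$ this yields
\[
\log\nu\le-\frac{2\gamma}{1+2\gamma}\cdot\frac{N\delta}4\le-\frac{N\gamma\delta}4 .
\]

It remains to compare $w$ with $\nu$. By the Cauchy--Schwarz inequality,
\[
w=\big|\langle2^{-\gamma\Lambda^{(N)}}\Psi\,|\,2^{\gamma\Lambda^{(N)}}\phi\rangle\big|^2
\le\big(\Tr\rho_\Ch2^{-2\gamma\Lambda}\big)^N\nu\le2^{2\gamma^2M^2N}\nu .
\]
The last step is Hoeffding's lemma, as $\Lambda$ has mean $0$ in $\rho_\Ch$ and spectrum in $[-M,M]$. Since $2\gamma^2M^2\le\gamma\delta/8$, we obtain $w\le2^{-N\gamma\delta/8}$.
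\end{proof}

\emph{Remark.} The threshold $H_*$ cannot be raised. Alice can apply a nearly optimal channel from Definition~\ref{def:source} to each mode, exchanging the two outputs on every second mode. Each party then has conditional entropy close to $H_*$ per mode. A random hash of $N(H_*+\delta)$ bits lets both recover $\bx$ with probability tending to $1$ \cite{RR}.

\subsection{Main theorem}

\begin{theorem}
\label{th:main}
For every source and receiver, the protocol of Section~\ref{sec:protocol} achieves every positive rate
\begin{equation}
R<I(X:Y)-I_* .
\end{equation}
\end{theorem}

\begin{proof}
We have $I(X:Y)-I_*=H_*-H(X|Y)$. Choose $\delta>0$ with $R+2\delta\le H_*-H(X|Y)$. Theorem~\ref{th:correct} gives an efficient scheme with exponentially small $\eDF$ and $\ell_0+n\le N(H_*-\delta)$. By Theorem~\ref{th:monogamy}, $w_{\rm leak}(N,\ell_0+n)$ is exponentially small. Lemma~\ref{lem:reduction} now gives both security conditions of Definition~\ref{def:rate}.
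\end{proof}

\section{Practical considerations}
\label{sec:prac}

We evaluate the rate formula for three receivers and then prove upper bounds. Loss and noise enter only through $I(X:Y)$, since $I_*$ depends on the source alone.

\subsection{Homodyne detection under noise}

We use the Gaussian modulation known from CV key distribution \cite{CLV,GG}. Fix $0<s\le1$ and $V>1/s$. Coherent states correspond to $s=1$. The label $\theta$ is a uniform bit that selects the quadrature $q$ or $p$. The sender prepares the pure Gaussian state with variance $s$ in the selected quadrature and $1/s$ in the other. The selected quadrature is displaced by $U\sim\cN(0,V-s)$, and the other by an independent $\cN(0,V-1/s)$ variable. The symbol $X$ is a quantisation of $U$ to finitely many values. The receiver homodynes the selected quadrature.

\begin{theorem}
\label{th:homodyne}
Put $v=\frac{sV-1}{V-s}$. With a sufficiently fine quantisation, this scheme achieves every positive rate below
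\begin{equation}
\label{eq:homrate}
\frac12\log\frac{V+\chi}{s+\chi}-\frac12\log\frac{V+v}{v+2/e}.
\end{equation}
As $V\to\infty$ this tends to $\frac12\log\frac{s+2/e}{s+\chi}$, which is positive whenever $\chi<2/e$.
\end{theorem}

\begin{proof}
The receiver sees $U$ plus Gaussian noise of variance $s+\chi$. As the quantisation is refined, $I(X:Y)$ tends to $I(U:Y)$, which is the first term of \eqref{eq:homrate}.

To bound $I_*$, take a TMSV of variance $V$ and send one half. If $\theta$ selects $q$, measure $\hat q$ on the other half, with outcome $Q$, and put
\[
U=\frac{\sqrt{V^2-1}}{V+v}\,(Q+W),\qquad W\sim\cN(0,v).
\]
Since $V+v=\frac{V^2-1}{V-s}$, the variance of $U$ is $V-s$. Given $U$, the sent mode is Gaussian with mean $(U,0)$ and variances $(s,V)$, as it is in the source. If $\theta$ selects $p$, the same holds with $-(P+W)$ in place of $Q+W$ and the quadratures exchanged.

Now apply any channel with outputs $B,C$ to the sent mode. Lemma~\ref{lem:known}(b), the Cauchy--Schwarz inequality and Lemma~\ref{lem:known}(a) give
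\begin{align*}
2^{h(Q+W|B)+h(P+W|C)}&\ge\sqrt{\big(2^{2h(Q|B)}+2\pi ev\big)\big(2^{2h(P|C)}+2\pi ev\big)}\\
&\ge2^{h(Q|B)+h(P|C)}+2\pi ev\ \ge\ 2\pi e\,(v+2/e).
\end{align*}
Both $Q+W$ and $P+W$ are Gaussian with variance $V+v$. Hence
\[
I(Q+W:B)+I(P+W:C)\le\log\frac{V+v}{v+2/e},
\]
and the same holds with $B$ and $C$ exchanged. As $X$ is a function of $U$, the quantity $\frac12[I(X:B|\Theta)+I(X:C|\Theta)]$ is at most the average of these four mutual informations. So $I_*\le\frac12\log\frac{V+v}{v+2/e}$, and Theorem~\ref{th:main} applies.
\end{proof}

For pure loss the condition $\chi<2/e$ reads $T>e/(e+2)\approx0.576$. This allows more than $10$\,km of fibre at $0.22$\,dB/km. The $5$\,km example of \cite{RS1} has $T=0.8$ and $\xi=0.001$, so $\chi=0.251$. There, coherent pulses with a mean of $10$ photons ($s=v=1$, $V=21$) achieve $0.21$ bit per pulse. Larger $V$ gives $0.23$ bit without squeezing, and $0.62$ bit with $10$\,dB of squeezing.

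\subsection{Reaching the loss threshold}

Homodyne detection leaves the range $\frac12<T\le e/(e+2)$ uncovered. We cover it with two nonorthogonal states, as in \cite{B92}, and Kennedy's nulling receiver \cite{Ken}.

Fix $\alpha>0$. The label $\theta$ is a uniform bit, and $X$ is a bit with $\Pr[X=1]=p\le\frac12$. The signal is the coherent state $\ket{(-1)^{\theta\oplus x}\alpha}$. The receiver displaces it by $-(-1)^\theta\sqrt T\alpha$ and records whether any photon is present.

\begin{theorem}
\label{th:onoff}
Let $\lambda=e^{-2\alpha^2}$. Over the pure-loss channel this scheme achieves every positive rate below
\[
p\,\Big[(\lambda-\lambda^{2T})\log\frac1p-13\Big].
\]
For every $T>\frac12$ this is positive when $p$ is small enough.
\end{theorem}

\begin{proof}
The detector never clicks if $X=0$, and it clicks with probability $\eta=1-\lambda^{2T}$ if $X=1$. Hence
\begin{equation}
\label{eq:Z}
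I(X:Y)=h_2(p\eta)-p\,h_2(\eta)\ge p\eta\log\tfrac1p-p .
\end{equation}

Fix a channel with outputs $B,C$. Let $u_0,u_1$ be the images of $\ket\alpha,\ket{-\alpha}$ under a Stinespring isometry, so that $\langle u_0|u_1\rangle=\lambda$. Denote their marginals by $\sigma^B_j$ and $\sigma^C_j$. For $t>0$ consider the commuting projectors $P=\{\sigma^B_1-t\sigma^B_0>0\}$ and $P'=\{\sigma^C_0-t\sigma^C_1>0\}$. They satisfy
\[
\|Pu_0\|^2\le\tfrac1t,\quad\|P'u_1\|^2\le\tfrac1t,\quad
\|Pu_1\|^2\ge E_t(\sigma^B_1\|\sigma^B_0),\quad\|P'u_0\|^2\ge E_t(\sigma^C_0\|\sigma^C_1).
\]
Inserting $1=(1-P)(1-P')+P+(1-P)P'$ into $\langle u_0|u_1\rangle$ gives
$\lambda\le\|(1-P')u_0\|\,\|(1-P)u_1\|+2/\sqrt t$.
By the inequality of arithmetic and geometric means,
\begin{equation}
\label{eq:tradeoff}
E_t(\sigma^B_1\|\sigma^B_0)+E_t(\sigma^C_0\|\sigma^C_1)\le2(1-\lambda)+4/\sqrt t .
\end{equation}

With $\bar\sigma=(1-p)\sigma^B_0+p\sigma^B_1$ we have
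$I(X:B|\Theta=0)=(1-p)D(\sigma^B_0\|\bar\sigma)+pD(\sigma^B_1\|\bar\sigma)$.
The first term is at most $-(1-p)\log(1-p)\le p\log e$. For the second we use Lemma~\ref{lem:frenkel}. Since $\bar\sigma\ge p\sigma_1^B$, the quantity $E_t(\sigma^B_1\|\bar\sigma)$ vanishes for $t\ge1/p$. Since $\bar\sigma\ge\frac12\sigma^B_0$, it is at most $E_{t/2}(\sigma^B_1\|\sigma^B_0)$. Also $E_t(\bar\sigma\|\sigma_1^B)\le1$. Thus
\[
I(X:B|\Theta=0)\le p\log e\,\Big[2+\int_1^{1/p}E_{t/2}(\sigma^B_1\|\sigma^B_0)\frac{\rd t}t\Big].
\]
The same bound holds for $I(X:C|\Theta=1)$ with $E_{t/2}(\sigma^C_0\|\sigma^C_1)$. Adding the two and using \eqref{eq:tradeoff}, we get
\[
I(X:B|\Theta=0)+I(X:C|\Theta=1)\le p\,\big[2(1-\lambda)\log\tfrac1p+(4+8\sqrt2)\log e\big].
\]
The constant is below $24$, and $B$ and $C$ may be exchanged. So $I_*\le p[(1-\lambda)\log\frac1p+12]$. Combine this with \eqref{eq:Z} and Theorem~\ref{th:main}.
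\end{proof}

This rate is very small, and the purpose of the theorem is to locate the threshold. Since $I(X:Y)$ is continuous in the click probabilities, some excess noise and some dark counts are tolerated at each $T>\frac12$.

\subsection{Joint detection}

\begin{theorem}
\label{th:joint}
With coherent states of finite mean energy, every positive rate below $\log(2T)-g(T\xi/2)$ is achievable.
\end{theorem}

\begin{proof}
Take the label to be trivial. The sender prepares $\ket\alpha$, where $\alpha$ is a circular complex Gaussian with $\EE|\alpha|^2=\bar n$, and $X$ is a finite quantisation of $\alpha$. The receiver's output $Y$ is the received mode itself.

The average state of $Y$ is thermal with $T\bar n+T\xi/2$ photons. Given $X=x$, it has $T\operatorname{Var}(\alpha|x)+T\xi/2$ photons once its mean is removed by a displacement. By concavity of $g$,
\[
I(X:Y)\ge g(T\bar n+T\xi/2)-g\big(T\,\EE\operatorname{Var}(\alpha|X)+T\xi/2\big).
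\]
A fine quantisation makes $\EE\operatorname{Var}(\alpha|X)$ as small as we wish.

The same ensemble arises from heterodyning one half of a TMSV with $\bar n$ photons per mode. The outcome $Z$ determines $\alpha$ and has $h(Z)=\log(e(\bar n+1))$. Lemma~\ref{lem:known}(c) therefore gives $I_*\le\log(e(\bar n+1))-1$. Since $g(y)-\log(ey)\to0$ as $y\to\infty$, the claim follows from Theorem~\ref{th:main} for large $\bar n$.
\end{proof}

\subsection{Upper bounds}
\label{sec:limits}

The following bounds hold for all schemes, efficient or not, with any key length, header length and energy.

\begin{theorem}
\label{th:converse}
Consider a QECM scheme with $\eDF\le\frac1{32}$ and $w_{\rm ind}\le\frac34$.
\begin{enumerate}
\item[(a)] The channel satisfies $\chi<1$. In particular $T>\frac12$.
\item[(b)] Suppose that $\xi=0$ and that, given key, message and header, the modes are in a mixture of coherent states. Then $n\le N\log(2T)+8$.
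\item[(c)] Suppose that, given key, message and header, the modes are in a mixture of Gaussian states with covariance matrices at least $s\cdot1$, where $s>0$. Suppose also that Dec homodynes each mode at an angle fixed by key and header. Then
$n\le\frac N2\log\frac{s+1}{s+\chi}+12\sqrt N+7$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This is the usual no-cloning argument. Assume $\chi\ge1$. If $T\le\frac12$, Alice uses a balanced beam splitter and attenuates both outputs by $2T$. If $T>\frac12$, she applies a quantum-limited amplifier of gain $2T$ and then a balanced beam splitter, which gives each output transmittance $T$ and noise variance $T\le T\chi$. In both cases, adding Gaussian noise makes each output equal to the output of the legitimate channel. She copies the header. Both parties then decrypt correctly with probability at least $1-2\eDF>\frac34$, a contradiction.

For (b) and (c), Alice copies the header and sends each mode through a balanced beam splitter. For each key and header we will construct projectors $P_m$ on one party's share such that
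\begin{equation}
\label{eq:list}
\sum_mP_m\le J,\qquad\Pr[P_m\text{ rejects a share of an encryption of }m]\le\tfrac3{16}.
\end{equation}
The players choose $m_0,m_1$ uniformly and independently, and each party answers $0$ exactly when $P_{m_0}$ accepts. Each errs with probability at most $\frac12(\frac3{16}+J2^{-n})$. By the union bound $\frac34\ge1-\frac3{16}-J2^{-n}$, that is, $2^n\le16J$.

(b) Let $\{D_m\}$ be the decoding POVM. Let $\{K_j\}$ be the standard Kraus operators of $N$ pure-loss channels of transmittance $\eta=1/(2T)$. For one mode they are $K_j=\sqrt{(1-\eta)^j/j!}\;\eta^{\hat a^\dagger\hat a/2}\hat a^j$. On the $i$-photon state, $\sum_jK_jK_j^\dagger$ acts as $\eta^i\sum_j\binom{i+j}j(1-\eta)^j=1/\eta$. Thus the operators $G_m=\sum_jK_jD_mK_j^\dagger$ on $N$ modes sum to $(2T)^N$. The projectors $P_m=\{G_m>\frac1{16}\}$ then satisfy the first part of \eqref{eq:list} with $J=16(2T)^N$.

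Suppose that the legitimate receiver would get the coherent state $\ket\beta$. Each party then holds $\ket{\sqrt\eta\beta}$, and $K_j\ket\beta=a_j\ket{\sqrt\eta\beta}$ with $\sum_j|a_j|^2=1$. The operator $K=\sum_j\bar a_jK_j$ maps $\ket\beta$ to $\ket{\sqrt\eta\beta}$. By the Cauchy--Schwarz inequality, $\|K\|\le1$ and $KD_mK^\dagger\le G_m$. Consequently
\[
\|(1-P_m)\ket{\sqrt\eta\beta}\|\le\|(1-P_m)KD_m\ket\beta\|+\|(1-D_m)\ket\beta\|
\le\tfrac14+\bra\beta(1-D_m)\ket\beta^{1/2}.
\]
Square this and average over $\beta$ and the header. The rejection probability is at most $\frac18+2\eDF\le\frac3{16}$, so $2^n\le256\,(2T)^N$.

(c) Put $a=s+\chi$ and $a'=s+1$, and let $\varphi_t$ be the density of $\cN(0,t\cdot1)$ on $\mathbb R^N$. The legitimate outcome $Y$ is a random vector $u$ plus independent noise of density $\varphi_a$. Here any variance of the states in excess of $s$ is included in $u$. Each party homodynes at the same angles. Its outcome is distributed as $Y'$, the sum of $Y$ and independent noise of density $\varphi_{a'-a}$.

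Let $D_m(y)$ be the probability that Dec outputs $m$ on outcome $y$. Define
\[
G_m(y')=\int\varphi_{a'-a}(y'-y)D_m(y)\,\rd y,\qquad J_0=(a'/a)^{N/2}e^{8\sqrt N}.
\]
Let $P_m$ accept if $G_m(y')>1/(8J_0)$. As $\sum_mG_m=1$, we can take $J=8J_0$. Next,
\[
\frac{\varphi_a(Y-u)}{\varphi_{a'}(Y'-u)}=\Big(\frac{a'}a\Big)^{N/2}\exp\Big(\frac{|Y'-u|^2}{2a'}-\frac{|Y-u|^2}{2a}\Big).
\]
The exponent has mean $0$ and variance at most $2N$. By Chebyshev's inequality the ratio exceeds $J_0$ with probability at most $\frac1{32}$. Given $u$, the probability that the ratio is at most $J_0$, that Dec outputs $m$ on $Y$, and that $P_m$ rejects $Y'$ is at most
\[
J_0\int_{G_m(y')\le1/(8J_0)}\varphi_{a'}(y'-u)\,G_m(y')\,\rd y'\le\tfrac18 .
\]
The rejection probability is therefore at most $\eDF+\frac1{32}+\frac18\le\frac3{16}$. Hence $2^n\le128J_0$, and $8\log e<12$ gives the claim.
\end{proof}

Theorems~\ref{th:joint} and~\ref{th:converse} together give the following.

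\begin{corollary}
Over the pure-loss channel with $T>\frac12$, the supremum of the rates achievable with coherent-state ciphertexts is exactly $\log(2T)$.
\end{corollary}

For homodyne receivers, the limiting rate in Theorem~\ref{th:homodyne} and the bound in Theorem~\ref{th:converse}(c) differ by $\frac12\log\frac{s+1}{s+2/e}$. This is less than $0.11$ bit for coherent states and less than $0.23$ bit at any squeezing.

\section{Discussion}
\label{sec:discussion}

Unclonable indistinguishability at a constant rate can be obtained with a modulated laser and a homodyne detector. Coherent states also suffice for every amount of pure loss at which UE exists at all.

Nonclassical states can give higher rates. Protecting the qubit scheme of \cite{BBC2} with a quantum error-correcting code approaches the quantum capacity $\log\frac T{1-T}$ of the pure-loss channel \cite{WPG}. That route needs large entangled codewords and quantum computation at both ends. Our sender prepares one pulse at a time, and in Theorems~\ref{th:homodyne} and~\ref{th:onoff} the receiver measures each pulse on arrival.

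The rates given here are asymptotic. Theorem~\ref{th:monogamy} holds for every $N$, but its exponent depends on $\|\Lambda\|$, which we have not estimated, so we make no claim about the block length that an experiment would need. Keys are used once, and the matrix $F$ makes their length quadratic in $N$.

Two questions about rates remain open. We do not know the exact noise threshold for homodyne receivers, which lies between $\chi=2/e$ and $\chi=1$. Nor do we know the coherent-state capacity under a fixed bound on the energy per pulse.

\appendix

\section{Hashing against two parties}
\label{app:hash}

\begin{proof}[Proof of Lemma~\ref{lem:hash}(a)]
The argument is in the spirit of \cite{ARS,CLX,Ana}. Let $B_r$ and $C_r$ be the parties' $\pm1$-valued observables, and put
\[
b_x=\EE_r(-1)^{r\cdot x}B_r,\qquad c_x=\EE_r(-1)^{r\cdot x}C_r,\qquad A=\EE_r\,B_r\otimes C_r .
\]
By Parseval's identity $\sum_xb_x^2=\sum_xc_x^2=1$. The event that both are right has operator $W_x=\frac14(1+b_x+c_x+A)$. The events that only Bob, or only Charlie, is right have operators $\frac14(1-A\pm(b_x-c_x))\ge0$.

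Let $\eta>0$ and $\Delta=1+\eta-A$. Put $\tilde b=\Delta^{-1/2}b_x\Delta^{-1/2}$ and $\tilde c=\Delta^{-1/2}c_x\Delta^{-1/2}$. Then $\|\tilde b-\tilde c\|\le1$, and so
\[
2(\tilde b+\tilde c)\le1+(\tilde b+\tilde c)^2=1+(\tilde b-\tilde c)^2+2(\tilde b\tilde c+\tilde c\tilde b)\le2+2(\tilde b\tilde c+\tilde c\tilde b).
\]
Multiplying by $\Delta^{1/2}$ on both sides gives
\begin{equation}
\label{eq:GL}
4W_x-2\le\eta+b_x\Delta^{-1}c_x+c_x\Delta^{-1}b_x .
\end{equation}
We have $\Delta^{-1}=\sum_{j\ge0}(1+\eta)^{-j-1}A^j$, with coefficients that sum to $1/\eta$. Each $A^j$ is an average of product unitaries $U\otimes U'$ that do not depend on $x$. For any such unitary,
\[
\EE_x\big|\Tr\sigma^xb_x(U\otimes U')c_x\big|\le\Big(\EE_x\Tr\sigma^x\big(U^\dagger b_x^2U\otimes c_x^2\big)\Big)^{1/2}\le\sqrt w,
\]
because $\{U^\dagger b_x^2U\}_x$ and $\{c_x^2\}_x$ are local measurements. By \eqref{eq:GL} the success probability is at most $\frac12+\frac14(\eta+2\sqrt w/\eta)$. Take $\eta=w^{1/4}$.
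\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}(b)]
Let $\{B^F_y\}_y$ and $\{C^F_y\}_y$ be the parties' measurements. Put $b_x=\EE_FB^F_{Fx}-2^{-n}$, and define $c_x$ likewise. The functions $(F,y)\mapsto1[Fx=y]-2^{-n}$, indexed by $x$, are orthogonal for the inner product $\EE_F\sum_y$ and have norm at most $1$. Bessel's inequality gives, for every vector $u$,
\[
\sum_x\|b_xu\|^2\le\EE_F\sum_y\|B^F_yu\|^2\le\|u\|^2 .
\]
So $\sum_xb_x^2\le1$, and similarly $\sum_xc_x^2\le1$. For $\eta>0$ the projectors $P_x=\{b_x>\eta\}$ and $P'_x=\{c_x>\eta\}$ obey $P_x\le b_x^2/\eta^2$ and $P'_x\le c_x^2/\eta^2$. Hence $\EE_x\Tr\sigma^x(P_x\otimes P'_x)\le w/\eta^4$.

The success operator $W_x=\EE_FB^F_{Fx}\otimes C^F_{Fx}$ is bounded above by each of $b_x+2^{-n}$, $c_x+2^{-n}$ and $1$. Split a purification $u$ of $\sigma^x$ into the orthogonal parts $(1-P_x)u$, $P_x(1-P'_x)u$ and $P_xP'_xu$. The triangle inequality gives
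\[
\|W_x^{1/2}u\|\le\sqrt{2(2^{-n}+\eta)}+\|P_xP'_xu\| .
\]
After squaring and averaging, the success probability is at most $4(2^{-n}+\eta)+2w/\eta^4$. Take $\eta=w^{1/5}$.
\end{proof}

\section{The earlier squeezed-state bound}
\label{app:earlier}

This appendix uses the notation of \cite{RS1}. There each mode is squeezed in a secret direction $\phi_i$, with squeezing parameter $r$, and is displaced by less than $2\alpha$ in that direction. The code corrects $t$ errors. The entangled state in the security proof is truncated along $\phi_i$ and so depends on $\phi_i$. The monogamy game of \cite{CVA}, however, requires a state that is fixed before the directions are chosen.

This dependence can be exploited. Alice measures the projector $\{|\hat q|<3\alpha\}$ on each mode. She then homodynes $q$ if it accepts and $p$ otherwise, and gives the outcome to both parties. Let $r\to\infty$ at fixed $\alpha$. A $q$-squeezed signal is accepted with probability tending to $1$, and a $p$-squeezed signal with probability tending to $0$. By the gentle measurement lemma, her outcome approaches the legitimate homodyne outcome in total variation. If $t/N$ is a positive constant and $r$ is a large enough constant, her bit error rate is below $t/N$, and both parties decrypt with probability tending to $1$.

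The bound in the main theorem of \cite{RS1} does not depend on $r$. It is exponentially small, for example, at $\alpha=0.1$, $n=0.9N$ and $t=0.001N$. It therefore fails for large $r$. We make no claim about the security of that scheme at the values $r\approx3.6$ proposed there.

\end{document}
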